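\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{setup}[theorem]{Set-up}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GW}{GW}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\rat}{\dashrightarrow}

\begin{document}

\title[Isotriviality beyond special bases]
{Isotriviality beyond special bases for smooth families of varieties with good minimal models}
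\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider smooth projective families of varieties with good minimal models over bases that need not be special. We show that in Taji's isotriviality theorem Campana's multiplicities can be lowered, along any fibration on whose fibers the family is constant, to the orders of meridians in a quotient of the fundamental group. It follows that families with semi-ample canonical bundle are isotrivial over every weakly special quasi-projective manifold with virtually polycyclic fundamental group. The proof uses pseudo-holomorphic sections. These also give birational isotriviality, with no minimality assumption, over quasi-projective manifolds that are simply connected and rationally connected.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The conjectures of Shafarevich and Viehweg express the principle that a smooth projective family can only vary over a hyperbolic base. Campana proposed that the bases over which no variation is possible should include all of his \emph{special} varieties. For canonically polarized fibers this was proved in \cite{Taj16}, building on Viehweg--Zuo \cite{VZ02}, Jabbusch--Kebekus \cite{JK11} and Campana--P\u{a}un \cite{CP15}. After the work of Popa--Schnell \cite{PS17} on maximal variation, Taji obtained the general statement \cite[Thm.~1.1]{Taj20}:

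\begin{quote}
$(*)$ A smooth projective family whose fibers have good minimal models has no birational variation over a special quasi-projective manifold.
\end{quote}

A variety fails to be special as soon as one of its fibrations has enough multiple fibers, even if these fibers leave no trace in its fundamental group. A larger class of bases is therefore natural. A smooth quasi-projective variety is \emph{weakly special} if none of its finite \'etale covers admits a dominant strictly rational map to a positive-dimensional variety of log-general type \cite{BJ26}. (A rational map is strictly rational if it becomes a morphism after a proper birational modification of its source.) The simply connected threefolds of Bogomolov--Tschinkel \cite{BT04} and the affine varieties of Bartsch--Javanpeykar \cite{BJ26} are weakly special and not special. Our aim is to extend $(*)$ towards this class.

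We work over $\bC$. A \emph{family} is a smooth projective morphism $f\colon U\to V$ of smooth quasi-projective varieties with connected fibers of positive dimension. Its variation $\Var(f)$ is the transcendence degree of a minimal algebraically closed subfield of $\overline{\bC(V)}$ over which the geometric generic fiber has a birational model. The family is \emph{birationally isotrivial} if $\Var(f)=0$. A \emph{fibration} is a dominant rational map $g\colon V\rat W$ to a smooth projective variety with irreducible general fiber. We say that $f$ is \emph{constant along} $g$ if its geometric generic fiber is isomorphic to a variety defined over $\overline{\bC(W)}$.

Let $\Gamma_g$ be the quotient of $\pi_1(V)$ by the image of the fundamental group of a general fiber of $g$. For a prime divisor $E$ on a birational model of $W$, let $\mu_g(E)$ be the order in $\Gamma_g$ of a small loop around $E$ if $V$ reaches the generic point of $E$, and put $\mu_g(E)=\infty$ otherwise (Definition~\ref{def:top}). We call the orbifold $(W,\mu_g)$ the \emph{topological base} of $g$. The number $\mu_g(E)$ divides the multiplicity of every component of $g^*E$ dominating $E$, whereas Campana's orbifold base uses the least of these multiplicities.

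\begin{theorem}[isotriviality over a special topological base]\label{thm:main}
Let $f\colon U\to V$ be a family of varieties with good minimal models that is constant along a fibration $g\colon V\rat W$. If $(W,\mu_g)$ is special, then $f$ is birationally isotrivial. More precisely, if $\Var(f)>0$, then $(W,\mu_g)$ has a fibration onto an orbifold base of general type of dimension at least $\Var(f)$.
\end{theorem}

When $g$ is the identity this is $(*)$. In general the hypothesis is strictly weaker than specialness of $V$. For instance, the function $g=x^2y^3$ on $V=\bA^2\setminus\{x^2y^3=1\}$ has orbifold base $(\bP^1,\frac12[0]+[1]+[\infty])$, which is of general type \cite{BJ26}. Its topological base is $(\bP^1,[1]+[\infty])$, which is special.

When the fibers are minimal we may take $g$ to be the birational moduli map.

\begin{theorem}[hyperbolicity of the topological base]\label{thm:hyp}
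Let $f\colon U\to V$ be a family of varieties with good minimal models. Assume that
\begin{enumerate}
\item[(a)] the general fiber has semi-ample canonical bundle, or
\item[(b)] the fibers have dimension at most two.
\end{enumerate}
If $\Var(f)>0$, there is a fibration $g\colon V\rat W$ with $\dim W=\Var(f)$ such that $(W,\mu_g)$ is of general type. If moreover $\Gamma_g$ is residually finite, then a finite \'etale cover of $V$ admits a dominant strictly rational map to a variety of log-general type of dimension $\Var(f)$.
\end{theorem}

\begin{theorem}[isotriviality over a weakly special base]\label{thm:ws}
Let $f\colon U\to V$ be a family of varieties with good minimal models satisfying \textup{(a)} or \textup{(b)}. Then $f$ is birationally isotrivial in each of the following cases.
\begin{enumerate}
\item $V$ is weakly special and every quotient of $\pi_1(V)$ is residually finite, as happens when $\pi_1(V)$ is virtually polycyclic.
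\item $V$ is a weakly special surface.
\item No fibration of $V$ has an orbifold base of general type when multiplicities are defined by greatest common divisors.
\end{enumerate}
Under \textup{(a)}, the family then becomes a product over a finite \'etale cover of $V$.
\end{theorem}

The method also applies to arbitrary non-minimal fibers over another class of bases, many of which are of log-general type.

\begin{theorem}[isotriviality over a simply connected, rationally connected base]\label{thm:rc}
Let $V$ be a simply connected quasi-projective manifold with a rationally connected compactification. Then every family over $V$ of varieties with good minimal models is birationally isotrivial.
\end{theorem}

The optimal statement would be $(*)$ for all weakly special bases. We do not prove this, and two cases remain open. The first is that of non-minimal fibers of dimension at least three having more biregular than birational moduli. The second arises when $2\le\Var(f)<\dim V$ and some meridian of finite order in $\Gamma_g$ has a nontrivial power that dies in every finite quotient.

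To prove Theorem~\ref{thm:main} we apply $(*)$ not to $V$ but to a space $H$ of embedded varieties, constructed in Section~\ref{sect:param}. The multiple fibers of $H\to W$ are caused by automorphisms. We must show that an automorphism cannot be the monodromy of a loop that is contractible in $V$. Cohomology does not suffice for this, as automorphisms may act trivially on it. In Section~\ref{sect:sections} we join two copies of a disc bounding the loop by a long cylinder and find pseudo-holomorphic sections of bounded area over the resulting sphere. If the automorphism were nontrivial, these would converge to rational curves covering the fiber.

\subsection{Notes on earlier results}
Wei--Wu \cite{WW20} proved the analogue of $(*)$ for pairs of log-general type. Orbifold bases were treated by Amerik--Campana \cite{AC18}, and Viehweg hyperbolicity for Deligne--Mumford stacks by Casalaina-Martin--Zhjeqi \cite{CZ26}. Cases (2) and (3) of Theorem~\ref{thm:ws} are close to these results, since they only reflect the hyperbolicity of a moduli stack. Case (1) needs more, as the threefolds of \cite{BT04} do dominate stacks of general type. When the moduli stack has a finite \'etale cover by a scheme, as for curves and for many hypersurfaces \cite{JL17}, isotriviality over weakly special bases follows from Viehweg hyperbolicity.

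Two recent preprints put our hypotheses in context, though we use neither. According to \cite{HJL26}, every non-uniruled projective manifold has a good minimal model. According to \cite{JL26}, special quasi-projective manifolds have virtually nilpotent fundamental group, so that all of them fall under case (1).

The use of sections of Hamiltonian fibrations over the sphere goes back to Gromov and Seidel \cite{Sei97}, and the control of their area by curvature is taken from Polterovich \cite{Pol01}. Proposition~\ref{prop:torsion} is a holomorphic instance of Hamiltonian no-torsion. This is due to Polterovich \cite{Pol02} for symplectically aspherical manifolds and to Atallah--Shelukhin \cite{AS23} for negative monotone and Calabi--Yau manifolds. We give a direct proof because we need all non-uniruled fibers. Orders of meridians are familiar from the theory of Shafarevich maps \cite{Kol93}, \cite{Cam11}. The idea of choosing a polarization by taking a norm comes from \cite[Sect.~3]{Taj20}.

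\section{Pseudo-holomorphic sections and monodromy}\label{sect:sections}

In this section we produce sections of bounded area over contractible spheres. We then draw the two consequences needed later, Propositions~\ref{prop:torsion} and~\ref{prop:rational}.

\subsection{Geometric setup}
Put $G=\PGL_{N+1}(\bC)$. A \emph{$C^\infty$-family} over a real manifold $S$ is a closed submanifold $X$ of a smooth $\bP^N$-bundle with structure group $G$, such that $X\to S$ is a surjective submersion whose fibers are connected complex submanifolds.

\begin{setup}\label{setup:curv}
Let $X\to S$ be a $C^\infty$-family, and let $\Omega$ be a closed real $2$-form on $X$ that is K\"ahler on each fiber. The \emph{horizontal space} at $x\in X_s$ is the $\Omega$-orthogonal complement of $T_xX_s$. It projects isomorphically onto $T_sS$, so the restriction of $\Omega$ to it defines an element $R(x)\in\bigwedge^2T_s^*S$.

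For a smooth map $\varphi\colon\Sigma\to S$ from a Riemann surface, let $X_\varphi\to\Sigma$ be the pullback family. We still write $\Omega$ for the pullback form. Let $J_\varphi$ be the almost complex structure on $X_\varphi$ that is the given one on the fibers and is lifted from $\Sigma$ on the horizontal planes. Define a continuous density on $\Sigma$ and its integral by
\[
|R_\varphi|(z)=\max_{x\in X_{\varphi(z)}}|\varphi^*R(x)|,
\qquad
\|\varphi\|=\int_\Sigma|R_\varphi|.
\]
The density vanishes wherever $d\varphi$ has rank at most one. Its integral is unchanged by any reparametrization of the source, whether or not it preserves orientation.
\end{setup}

We use the following standard properties of the genus zero Gromov--Witten invariant with one point constraint.

\begin{theorem}[\cite{FO99}, \cite{LT98}]\label{thm:gw}
To a closed symplectic manifold $(P,\omega)$ and a nonzero class $A\in H_2(P,\bZ)$ is attached a number $\GW_A\in\bQ$ with the following properties.
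\begin{enumerate}
\item It is unchanged when $\omega$ is deformed through symplectic forms.
\item If it is nonzero, then for every compatible almost complex structure, each point of $P$ lies on the image of a genus zero stable map of class $A$.
\item If, for one compatible almost complex structure, all such stable maps are embedded spheres with surjective linearized operator, then $\GW_A$ is the degree of the evaluation map.
\end{enumerate}
\end{theorem}

\subsection{Existence and limits of sections}

\begin{proposition}\label{prop:sections}
In Set-up~\ref{setup:curv}, let $\varphi\colon\bP^1\to S$ be null-homotopic. Suppose that $x\in X_\varphi$ lies on no rational curve in its fiber. Then there is a $J_\varphi$-holomorphic section $u$ through $x$ such that
\[
\int_O u^*\Omega\le\|\varphi\|+1
\qquad\text{for every open set }O\subseteq\bP^1 .
\]
\end{proposition}

\begin{proof}
Choose a smooth area form $\beta>|R_\varphi|$ on $\bP^1$ with $\int\beta\le\|\varphi\|+1$. The vertical and horizontal spaces are orthogonal for $\Omega+\beta$, and this form is positive on both. Hence it is symplectic and compatible with $J_\varphi$.

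A smooth homotopy $\varphi_s$ from $\varphi$ to a constant map identifies $X_\varphi$ with $F\times\bP^1$ over $\bP^1$, where $F$ is a fiber. Let $A=[\mathrm{pt}\times\bP^1]$. The cohomology class of $\Omega$ is constant along the homotopy, so $\Omega\cdot A=0$. The forms $\Omega+c\beta$ are symplectic on $X_\varphi$ for $c\ge1$, and on every $X_{\varphi_s}$ for $c\gg0$. Thus $\Omega+\beta$ deforms to a product form. For the product complex structure, the stable maps of class $A$ are the spheres $\{y\}\times\bP^1$. They have trivial normal bundle, and exactly one passes through each point. Therefore $\GW_A=1$.

By Theorem~\ref{thm:gw} there is a $J_\varphi$-holomorphic stable map of class $A$ through $x$. Its projection to $\bP^1$ is holomorphic of degree one. So one component is a section $u$, and the other nonconstant components are rational curves in fibers. By assumption $x$ lies on $u$. The form $\Omega+\beta$ is nonnegative on every component, whence
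\[
\int_Ou^*\Omega\le\int_{\bP^1}u^*(\Omega+\beta)\le(\Omega+\beta)\cdot A=\int\beta. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:limit}
Let $\Sigma$ be a smooth quasi-projective curve, exhausted by an increasing sequence of open sets $\Sigma_j$, and let $Y\subseteq\Sigma\times\bP^N$ be a closed subvariety. Let $u_j$ be holomorphic sections of $Y$ over $\Sigma_j$ with bounded Fubini--Study area. Suppose that $u_j(z)=x$ for all $j$, where $x$ lies on no rational curve in $Y_z$. Then a subsequence converges, locally uniformly off a finite set, to an algebraic section $u$ with $u(z)=x$.
\end{lemma}

\begin{proof}
We apply Gromov compactness and removal of singularities \cite[Chs.~4--5]{MS12} to the induced maps to $\bP^N$. A subsequence converges off a finite set to a holomorphic map $u$ of finite area, which extends to the compactification of $\Sigma$. If $u(z)\ne x$, then a tree of bubbles forming at $z$ joins $u(z)$ to $x$. These bubbles are rational curves in $Y_z$, contrary to the assumption.
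\end{proof}

\subsection{Monodromy of finite order}
Let $F\subseteq\bP^N$ be a projective manifold preserved by an element $\sigma\in G$ of finite order. The \emph{flat family} $F_\sigma\to\bC^*$ is the quotient of $\bC\times F\subseteq\bC\times\bP^N$ by $(w,y)\mapsto(w+i,\sigma y)$, with projection $z=e^{2\pi w}$.

\begin{proposition}\label{prop:torsion}
Let $X\to\bC$ be a $C^\infty$-family that coincides with $F_\sigma$, together with its ambient bundle, over $\{|z|>1\}$. If $F$ is not uniruled, then $\sigma|_F$ is the identity.
\end{proposition}

\begin{proof}
Choose coordinates in which $\sigma$ is unitary. The Fubini--Study connection defines two connections on the fiberwise anticanonical bundle of the ambient $\bP^N$-bundle. One is defined over $\{|z|>1\}$ by the flat trivializations, and the other over $\{|z|<2\}$ by any trivialization. Glue them by a partition of unity on $\bC$, and let $\Omega$ be the real part of $i$ times the curvature. This form is closed, and on each fiber it is a convex combination of K\"ahler forms. Over $\{|z|\ge2\}$ it is a fixed multiple of the Fubini--Study form in the flat trivializations.

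Take a smooth function $\psi\colon[0,\infty)\to[0,3]$ with $\psi(r)=r$ near $0$ and $\psi(r)=3$ for $r\ge1$. For $T=1,2,\dots$ define a smooth map $\varphi_T\colon\bP^1\to\bC$ by
\[
\varphi_T(z)=\psi\big(e^{2\pi T}|z|\big)\frac{z}{|z|}\quad\text{for }|z|\le1,
\qquad
\varphi_T(z)=\varphi_T(1/\bar z)\quad\text{for }|z|\ge1 .
\]
On the annulus $e^{-2\pi T}<|z|<e^{2\pi T}$ it equals $3z/|z|$ and has rank one. On each complementary disc it is a reparametrization of a map independent of $T$. Hence $\|\varphi_T\|$ does not depend on $T$. Over the annulus, $X_{\varphi_T}$ is $F_\sigma$ and $J_{\varphi_T}$ is its usual complex structure.

Let $x\in F$ lie on no rational curve. Since $\bC$ is contractible, Proposition~\ref{prop:sections} applies. It gives holomorphic maps
\[
u_T\colon\{|\operatorname{Re}w|<T\}\longrightarrow F,
\qquad u_T(0)=x,\qquad u_T(w+i)=\sigma u_T(w),
\]
whose areas over $0<\operatorname{Im}w<1$ are bounded independently of $T$. If $d$ is the order of $\sigma$, they descend to an exhaustion of $\bC/di\bZ\cong\bC^*$. Lemma~\ref{lem:limit} yields an algebraic map $u\colon\bC^*\to F$ satisfying the same two identities. Its image contains $x$, so $u$ is constant and $\sigma x=x$. As $F$ is not uniruled, such points $x$ are dense.
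\end{proof}

\subsection{Families over rational curves}

\begin{proposition}\label{prop:rational}
Let $f\colon U\to V$ be a family of varieties with good minimal models. Let $C\subseteq\bP^1$ be Zariski open, and let $a\colon C\to V$ be a morphism that is trivial on fundamental groups. Then $U\times_VC\to C$ is birationally isotrivial.
\end{proposition}

\begin{proof}
We may assume $C\neq\bP^1$. Embed $U$ in $V\times\bP^N$ and let $\Omega$ be the pullback of the Fubini--Study form. Put $X=U\times_VC$. As $\Omega$ has type $(1,1)$, the structure $J_a$ is the complex structure of $X$. Choose a smooth projective compactification $\bar f\colon\bar X\to\bP^1$ to which the map $X\to\bP^N$ extends.

\begin{claim}\label{claim:finite}
We have $\|a\|<\infty$.
\end{claim}

\noindent\emph{Proof of Claim~\ref{claim:finite}.}
Let $t$ be a coordinate centered at a puncture, put $\tau=t\circ\bar f$, and fix a K\"ahler form $\bar\Omega\ge\Omega$ on $\bar X$. The horizontal lift of $\partial_t$ has the least $\Omega$-length among all lifts, and some lift has $\bar\Omega$-length $|d\tau|^{-1}$. By the {\L}ojasiewicz gradient inequality, $|d\tau|\ge c|\tau|^\theta$ near the compact fiber $\tau=0$, for some $c>0$ and $\theta<1$. So $|R_a|$ is bounded by a multiple of $|t|^{-2\theta}\,i\,dt\wedge d\bar t$, which is integrable. \qed

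\smallskip
Choose disjoint coordinate discs $\{|t|\le1\}$ around the punctures. By hypothesis, the restriction of $a$ to the $j$-th punctured disc extends to a smooth map
\[
b_j\colon\{0<|t|\le\infty\}\longrightarrow V .
\]
For small $\varepsilon>0$ let $\varphi_\varepsilon\colon\bP^1\to V$ be equal to $b_j(\varepsilon^2/\bar t)$ on the $j$-th disc $\{|t|\le\varepsilon\}$, and to $a$ elsewhere. This map is continuous. To make it smooth, precompose near each puncture with a smooth radial homeomorphism supported in $\varepsilon/2<|t|<2\varepsilon$. We take it to fix the circle $|t|=\varepsilon$, to have all radial derivatives zero there, and to be a diffeomorphism elsewhere. Then
\[
\|\varphi_\varepsilon\|\le\|a\|+\sum_j\|b_j\|<\infty .
\]
The homotopy class of $\varphi_\varepsilon$ is independent of $\varepsilon$. After changing $b_1$ near $\infty$ by an element of $\pi_2(V)$, it is trivial.

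Fix $z\in C$, and let $x\in X_z$ lie on no rational curve in $X_z$. Proposition~\ref{prop:sections} gives holomorphic sections of $X$ through $x$ over the complement of the discs $\{|t|\le2\varepsilon\}$, with area bounded independently of $\varepsilon$. By Lemma~\ref{lem:limit} an algebraic section passes through $x$. This holds for very general $x$, and sections form countably many algebraic families. So there are a smooth variety $T$ and a $C$-morphism $T\times C\to X$ with $T\to X_z$ dominant. Cutting $T$ down, we may assume that $T\to X_z$ is generically finite. Then $T\times C\to X$ is dominant and generically finite.

Let $\bar T$ be a smooth projective model of $T$. For every $m\geq1$, pullback of pluricanonical forms gives an injection
\[
\bar f_*\omega^m_{\bar X/\bP^1}\hookrightarrow H^0(\bar T,\omega_{\bar T}^m)\otimes\mathcal O_{\bP^1}.
\]
The left-hand side therefore has degree at most zero. By \cite[Thm.~1.1]{Kaw85}, for some $m$ its determinant has Iitaka dimension at least $\Var(\bar f)$. Hence $\Var(\bar f)=0$.
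\end{proof}

\section{A parameter space and its multiple fibers}\label{sect:param}

Throughout this section $f\colon U\to V$ is a family of varieties with good minimal models, constant along $g\colon V\rat W$. We construct a second base $H$ for the same varieties, whose orbifold base over $W$ is bounded by the topological base of $g$.

A \emph{modification} of $V$ is a projective birational morphism from a smooth variety. Passing to one changes neither $\pi_1(V)$ nor $\mu_g$.

\subsection{Choice of a polarization}
A polarization can move in the Picard variety while the underlying manifold stays fixed. We first remove this excess. Put $K=\bC(V)$, let $k\subseteq\bar K$ be the algebraic closure of $\bC(W)$, and let $X$ be the geometric generic fiber of $f$.

\begin{lemma}\label{lem:pol}
There is an $f$-ample line bundle $L$ on $U$ such that $(X,L|_X)$ is isomorphic to a polarized variety defined over $k$.
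\end{lemma}

\begin{proof}
Fix an isomorphism $X\cong X_0\otimes_k\bar K$ and an $f$-ample line bundle $L_0$. For $d\ge1$ let $P_d$ be the set of $M\in\Pic(X)$, algebraically equivalent to $L_0^d$, such that $(X,M)$ is isomorphic to a pair defined over $k$. The group $\Gal(\bar K/K)$ preserves $k$ and $L_0$, so it preserves $P_d$.

Every component of the Picard scheme of $X_0$ has a $k$-point. We may thus choose $M_1\in\Pic(X_0)$ algebraically equivalent to $L_0$. Since $X_0$ is not uniruled, $A=\Aut^0(X_0)$ is an abelian variety. For $M_0\in\Pic(X_0)$ consider the homomorphism
\[
\phi_{M_0}\colon A\longrightarrow\Pic^0(X_0),\qquad a\longmapsto a^*M_0\otimes M_0^{-1}.
\]
It is additive in $M_0$, and by rigidity it depends only on the algebraic equivalence class of $M_0$. If $M_0$ is algebraically equivalent to $L_0^d$, then $\phi_{M_0}=d\phi_{M_1}$. Its image $B$ is independent of $M_0$ and $d$.

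\begin{claim}\label{claim:Pd}
The set $P_d$ consists of the bundles $M_0\otimes M'$, where $M_0\in\Pic(X_0)$ is algebraically equivalent to $L_0^d$ and $M'\in B(\bar K)$.
\end{claim}

\noindent\emph{Proof of Claim~\ref{claim:Pd}.}
These are exactly the bundles $a^*M_0$ with $a\in A(\bar K)$, and they lie in $P_d$. Conversely, suppose that $M\in P_d$ is pulled back from a $k$-variety $X'$ by an isomorphism $\psi\colon X\to X'\otimes_k\bar K$. The component of $\operatorname{Isom}_k(X_0,X')$ containing $\psi$ is an $A$-torsor with a $k$-point $\psi_0$. Then $\psi=\psi_0\circ a$ for some $a\in A(\bar K)$, and $M$ has the required form. \qed

\smallskip
It follows that $P_d\otimes P_e\subseteq P_{d+e}$. The bundle $M_1\in P_1$ comes from $U_{K'}$ for a finite Galois extension $K'/K$, of degree $d$ say. Its norm is a line bundle on $U_K$. On $X$ this norm is the product of the conjugates of $M_1$, so it lies in $P_d$. Extend it to a line bundle $L$ on $U$. The classes of $L$ and $L_0^d$ are sections of the local system $R^2f_*\bQ$ that agree on a general fiber. Hence they agree on every fiber, and $L$ is $f$-ample.
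\end{proof}

\subsection{The space of embedded fibers}
Replace $L$ by a power that is very ample and has no higher cohomology on each fiber. Let $N+1$ be the rank of $f_*L$ and put $G=\PGL_{N+1}(\bC)$. Let $Q\to V$ be the principal $G$-bundle of isomorphisms from the fibers of $\bP(f_*L)$ to $\bP^N$.

\begin{proposition}\label{prop:H}
After a modification of $V$, the map $g$ is a morphism and there exist a smooth quasi-projective $G$-variety $H$, an invariant family $\mathcal X\subseteq H\times\bP^N$ over $H$, and an invariant morphism $p\colon H\to W$, with the following properties.
\begin{enumerate}
\item There is a dominant equivariant $W$-morphism $q\colon Q\to H$ such that $U\times_VQ=\mathcal X\times_HQ$ inside $Q\times\bP^N$.
\item Every fiber $F_h$ of $\mathcal X\to H$ spans $\bP^N$ and has a good minimal model.
\item The action of $G$ on $H$ is proper, with finite stabilizers $G_h$.
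\item The general fiber of $p$ is a single orbit.
\end{enumerate}
The proper birational class of $H$ does not depend on the chosen model of $W$.
\end{proposition}

\begin{proof}
First make $g$ a morphism. Let $\mathcal K$ be the open subscheme of the Hilbert scheme of $\bP^N$ parametrizing connected manifolds embedded by a complete linear system with no higher cohomology. Let $H_0$ be the closure of the image of the natural map $Q\to\mathcal K\times W$. Let $H\to H_0$ be a functorial resolution, obtained by blowing up invariant centers. At each step the ideal of the center pulls back to a nonzero invariant ideal on $Q$, which descends to $V$. Principalizing these ideals gives (1). Replacing $W$ by a higher model replaces $H_0$ by a variety that is proper and birational over it. This gives the last assertion.

If one fiber of a family has a good minimal model, then all fibers do \cite[Thm.~1.2]{HMX18}. This proves (2), and shows that no $F_h$ is ruled.

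For (3) we use the valuative criterion. By Matsusaka--Mumford \cite{MM64}, an isomorphism between the generic fibers of two smooth polarized families over a discrete valuation ring extends, provided the special fibers are not ruled. Our embeddings are complete, so an element of $G$ over the fraction field inducing such an isomorphism is defined over the ring. The action is therefore proper. Its stabilizers are proper and affine, hence finite.

By Lemma~\ref{lem:pol}, the geometric generic point of $Q$ maps into the orbit of a $k$-point of $\mathcal K\times W$. Hence $\dim H\le\dim G+\dim W$. The general fiber of $p$ is irreducible, because that of $Q\to W$ is. It has dimension at most $\dim G$, and all its orbits have dimension $\dim G$. This proves (4).
\end{proof}

\subsection{Comparison of multiplicities}
The action being proper with finite stabilizers, every $h\in H$ has arbitrarily small \emph{slices}. A slice is a $G_h$-stable complex submanifold $S\ni h$, identified with a ball centered at $h=0$ in a unitary representation of $G_h$, such that $G\times_{G_h}S\to H$ is an open embedding. The map $q^{-1}(S)\to V$ is then a principal $G_h$-bundle over the open set
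\[
V_S=q^{-1}(G\cdot S)/G\subseteq V .
\]

\begin{lemma}\label{lem:lift}
A loop in $V_S$ that is contractible in $V$ lifts to a closed loop in $q^{-1}(S)$.
\end{lemma}

\begin{proof}
We may assume that the loop $\gamma\colon\bR/\bZ\to V_S$ is smooth. It has a lift $\tilde\gamma\colon\bR\to q^{-1}(S)$ with $\tilde\gamma(\theta+1)=\sigma\tilde\gamma(\theta)$ for some $\sigma\in G_h$. Put $s=q\circ\tilde\gamma$. By Proposition~\ref{prop:H}(1),
\[
\gamma^*U=\{(\theta,y)\mid y\in F_{s(\theta)}\}\,\big/\,(\theta,y)\sim(\theta+1,\sigma y).
\]
Extend $\gamma$ to a smooth map from a closed disc to $V$ that is radially constant near the boundary, and pull back $U\subseteq\bP(f_*L)$ to the disc.

Attach the cylinder $[0,\infty)\times\bR/\bZ$ to the disc. Let $\chi\colon[0,\infty)\to[0,1]$ be smooth, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. Over the cylinder take the family with fiber $F_{\chi(r)s(\theta)}$ at $(r,\theta)$, with the same identification by $\sigma$. This is well defined because $G_h$ acts linearly on $S$.

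We obtain a $C^\infty$-family over the plane that is the flat family $(F_h)_\sigma$ outside a disc. By Proposition~\ref{prop:torsion}, $\sigma$ is the identity on $F_h$. As $F_h$ is connected and spans $\bP^N$, we have $\sigma=1$.
\end{proof}

In the notation of the appendix, $m_H|_W$ is the multiplicity function of Campana's orbifold base of $p$.

\begin{proposition}\label{prop:compare}
We have $m_H|_W\le\mu_g$.
\end{proposition}

\begin{proof}
Let $w$ be a divisorial valuation of $\bC(W)$ with $\mu=\mu_g(w)$ finite. By the last assertion of Proposition~\ref{prop:H}, we may assume that $w$ is given by a prime divisor $E\subset W$. Since $w$ is attained (Definition~\ref{def:top}), the set $g(V)\subseteq p(H)$ contains a dense subset of $E$. So some component $D$ of $p^*E$ dominates $E$. Let $m$ be its multiplicity. It suffices to show that $m$ divides $\mu$.

Choose $V^\circ\to W^\circ$ as in Definition~\ref{def:top}, with $W^\circ$ disjoint from $E$ and so small that the fibers of $p$ over it are single orbits. Let $h$ be a general point of $D$. Near $p(h)$ the divisor $E$ is smooth, with local equation $t$, and its complement lies in $W^\circ$. Near $h$ we have $p^*E=mD$, and the fiber of $p$ through $h$ has dimension $\dim D-\dim E=\dim G$.

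Take a small slice $S$ at $h$. As $S$ is a ball,
\begin{equation}\label{eq:power}
t\circ p|_S=\xi^m
\end{equation}
for a holomorphic function $\xi$ on $S$. Moreover $\dim S=\dim W$, and $h$ is isolated in its fiber of $p|_S$. Hence $p(S)$ contains a small polydisc $\mathbb D$ around $p(h)$. The fibers of $p$ over $\mathbb D\setminus E$ are single orbits, so they lie in $G\cdot S$. Thus $g^{-1}(\mathbb D\setminus E)\subseteq V_S$.

The bundle $V^\circ\to W^\circ$ has connected fibers. So there is a loop $\gamma$ in $V^\circ$ whose image lies in $\mathbb D\setminus E$ and winds $\mu$ times around $E$. Its class in $\Gamma_g$ is trivial. After composing $\gamma$ with a loop in a fiber, which does not change the winding number, we may assume that it is contractible in $V$.

By Lemma~\ref{lem:lift}, $\gamma$ lifts to a closed loop in $q^{-1}(S)$. Applying $q$, we see that $g\circ\gamma$ lifts to a closed loop in $S$. By \eqref{eq:power}, its winding number $\mu$ is divisible by $m$.
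\end{proof}

\section{Topological bases of families with good minimal models}

We now combine Proposition~\ref{prop:compare} with $(*)$. We need the following description of the variation.

\begin{theorem}[{\cite[Lem.~7.1, Thm.~7.2]{Kaw85}}, {\cite[\S2]{Kol87}}]\label{thm:var}
Let $f\colon U\to V$ be a family of varieties with good minimal models. Its minimal closed field of definition is unique, and equals $\overline{\bC(W)}$ for a fibration $b\colon V\rat W$. If $f$ is birationally isotrivial over a subvariety through a very general point of $V$, then $b$ is constant on that subvariety. If the general fiber has semi-ample canonical bundle, then $f$ is constant along $b$.
\end{theorem}

Here $\bC(W)$ is the intersection of $\bC(V)$ with the minimal field, which is Galois stable by uniqueness. In particular $\dim W=\Var(f)$.

\subsection{Proof of Theorem~\ref{thm:main}}
Assume $\Var(f)>0$, and let $f_H\colon\mathcal X\to H$ be the family of Proposition~\ref{prop:H}. Variation is unchanged by dominant base change, and $f$ and $f_H$ have the same pullback to $Q$. So $\Var(f_H)=\Var(f)$.

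Let $c\colon H\rat Z$ be the core of $H$ (Theorem~\ref{thm:core}). By $(*)$, the family $f_H$ is birationally isotrivial over the very general fibers of $c$. Theorem~\ref{thm:var} then gives $\dim Z\ge\Var(f)$.

The group $G$ is generated by unipotent one-parameter subgroups. Each orbit is thus the image of an affine space, and is special. Hence $c$ factors through $p$ and induces a fibration $W\rat Z$. By Proposition~\ref{prop:compare},
\[
\mu_g|_Z\ \ge\ (m_H|_W)|_Z\ =\ m_H|_Z .
\]
The right-hand side is of general type, and therefore so is the left-hand side. In particular $(W,\mu_g)$ is not special. \qed

\subsection{Proof of Theorem~\ref{thm:hyp}}\label{ss:hyp}
We first reduce (b) to (a). There is nothing to do for curves. For surfaces, let $\pi\colon U\to U_1$ be the contraction of a $K_U$-negative extremal ray over $V$. Kawamata--Viehweg vanishing gives $R\pi_*\mathcal O_U=\mathcal O_{U_1}$. By derived base change, $U_1$ is flat over $V$ and $\pi_*\mathcal O_{U_v}=\mathcal O_{U_{1,v}}$ for all $v$. As $U_v$ is not uniruled, $U_v\to U_{1,v}$ is the blow-down of disjoint $(-1)$-curves. So $U_1\to V$ is again a family, birational to $f$. After finitely many steps the fibers are minimal, and (a) holds.

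Under (a), take for $g$ the fibration $b$ of Theorem~\ref{thm:var}. The fibration $W\rat Z$ of Theorem~\ref{thm:main} satisfies $\dim Z\ge\Var(f)=\dim W$, so it is birational. Thus $(W,\mu_g)$ is of general type. The second assertion follows from the next proposition.

\begin{proposition}\label{prop:cover}
Let $g\colon V\rat W$ be a fibration such that $(W,\mu_g)$ is of general type and $\Gamma_g$ is residually finite. Then a finite \'etale cover of $V$ admits a dominant strictly rational map to a variety of log-general type of dimension $\dim W$.
\end{proposition}

\begin{proof}
Choose the model $W$ so that $W\setminus W^\circ$ is a divisor with simple normal crossings. The meridian of any divisorial valuation is conjugate to an element of the local fundamental group of $W^\circ$ at some point of $W$. These groups are finitely generated and abelian, and their images in $\Gamma_g$ fall into finitely many conjugacy classes. By residual finiteness there is a finite quotient $\Gamma_g\to\Phi$ that is injective on the torsion subgroups of all these images. Every attained valuation $w$ then has a meridian of order $\mu_g(w)$ in $\Phi$.

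Let $V'\to V$ be the corresponding \'etale $\Phi$-cover. Let $W'$ be a smooth projective model of the corresponding cover of $W^\circ$. We have a $\Phi$-equivariant fibration $g'\colon V'\rat W'$. For a divisorial valuation $w'$ of $\bC(W')$, put $\nu(w')=1$ if $w'$ is attained by $V'$, and $\nu(w')=\infty$ otherwise.

\begin{claim}\label{claim:nu}
The orbifold $(W',\nu)$ is of general type.
\end{claim}

\noindent\emph{Proof of Claim~\ref{claim:nu}.}
Let $w'$ lie above $w$. The map $V'\to V$ is finite, and $\Phi$ permutes the valuations above $w$ transitively. So $w'$ is attained by $V'$ if and only if $w$ is attained by $V$. In that case the ramification index is $\mu_g(w)$.

Let $W_1$ be a smooth projective model of $W$, and let $\tau\colon W_1'\to W_1$ be its normalization in $\bC(W')$. The Hurwitz formula gives
\[
K_{W_1'}+\Delta_\nu=\tau^*(K_{W_1}+\Delta_{\mu_g}),
\]
and this divisor is big. By flattening \cite{RG71}, every smooth projective model of $W'$ is dominated by some $W_1'$. Bigness is preserved by birational pushforward, and the claim follows. \qed

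\smallskip
Flattening $g'$, we find a proper birational morphism $V''\to V'$ from a possibly singular variety, and a smooth projective model $Y$ of $W'$, such that $V''\to Y$ is a flat morphism. Its image $Y^\circ$ is open. After blowing up $Y$ and changing base, we may assume that $Y\setminus Y^\circ$ is a divisor with simple normal crossings. A prime divisor of $Y$ is attained if and only if it meets $Y^\circ$. Hence $\Delta_\nu=Y\setminus Y^\circ$ on $Y$, and $Y^\circ$ is of log-general type by Claim~\ref{claim:nu}. The map $V'\rat Y^\circ$ is dominant and strictly rational.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ws}}
Suppose that $\Var(f)>0$, and take $g$ as in Theorem~\ref{thm:hyp}. In case (1) the group $\Gamma_g$ is residually finite, so $V$ is not weakly special, a contradiction. In case (3), Lemma~\ref{lem:divides} shows that the multiplicities defined by greatest common divisors are at least $\mu_g$. They therefore define an orbifold of general type, which is again a contradiction.

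Consider case (2). If $\dim W=2$, then $g$ is birational and $\mu_g=m_V$, so $V$ is of log-general type. If $\dim W=1$, we may assume that $g$ is a morphism. The kernel of $\pi_1(W^\circ)\to\Gamma_g$ is normally generated by the images of the meridians of the divisors in $V\setminus V^\circ$. By Lemma~\ref{lem:divides} and its proof, each image is trivial or conjugate to a power of some $\gamma_w^{\mu_g(w)}$. These last elements lie in the kernel by definition. So $\Gamma_g$ is the orbifold fundamental group of the hyperbolic orbifold curve $(W,\mu_g)$. It is a finitely generated Fuchsian group, hence residually finite. In both situations $V$ is not weakly special.

Thus $\Var(f)=0$. Under (a), the family is then constant along the map from $V$ to a point. In Proposition~\ref{prop:H} the variety $H_0$ is a single orbit, so no modification of $V$ is needed. For $h\in H$, the cover $q^{-1}(h)\to V$ is finite and \'etale, and the pullback of $U$ to it is $F_h\times q^{-1}(h)$. \qed

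\subsection{Proof of Theorem~\ref{thm:rc}}
Let $\bar V$ be a smooth projective compactification of $V$, and let $b$ be as in Theorem~\ref{thm:var}. By Proposition~\ref{prop:rational}, the family is birationally isotrivial over the part in $V$ of every rational curve of $\bar V$ that meets $V$. So $b$ is constant on every rational curve through a very general point. Two very general points of $\bar V$ are joined by such a curve. Hence $b$ is constant and $\Var(f)=0$. \qed

\section{Appendix: orbifolds and their multiplicities}

We recall the notions of Campana \cite{Cam04}, \cite{Cam11} in terms of valuations, as in Abramovich's constellations \cite{Abr09}. We then define the topological base. Divisorial valuations are normalized to have value group $\bZ$.

\begin{definition}
An \emph{orbifold} $(W,m)$ is a function $m$ from the divisorial valuations of $\bC(W)$ to $\{1,2,\dots,\infty\}$ such that, on each normal projective model, the sum over prime divisors
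\[
\Delta_m=\sum_E\Big(1-\frac1{m(E)}\Big)E
\]
is finite. It is of \emph{general type} if $\dim W>0$ and $K+\Delta_m$ is big on every smooth projective model.
\end{definition}

Let $W\rat Z$ be a fibration. A divisorial valuation $w$ of $\bC(W)$ restricts on $\bC(Z)$ either to the trivial valuation or to $e(w/z)\cdot z$, where $z$ is divisorial and $e(w/z)$ is a positive integer. In the second case we say that $w$ lies above $z$.

\begin{definition}
The \emph{orbifold base} of $(W,m)\rat Z$ is given by
\[
(m|_Z)(z)=\min\{\,e(w/z)\,m(w)\mid w\text{ lies above }z\,\}.
\]
The orbifold $(W,m)$ is \emph{special} if none of its orbifold bases is of general type.
\end{definition}

The operation $m\mapsto m|_Z$ preserves inequalities. It is transitive in towers of fibrations, since the indices $e$ multiply. For a smooth quasi-projective variety $V$, put $m_V(v)=1$ if $v$ has a center on $V$, and $m_V(v)=\infty$ otherwise. This function depends only on the proper birational class of $V$. Its orbifold bases are those of Campana, and $V$ is special exactly when $m_V$ is; see also \cite[\S1]{BJ26}. Affine spaces are special, and so is any smooth variety that receives a dominant morphism from a special one.

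\begin{theorem}[the core, {\cite[\S\S9--10]{Cam11}}]\label{thm:core}
Every smooth quasi-projective variety $H$ has a fibration $c\colon H\rat Z$ with the following properties.
\begin{enumerate}
\item Either $Z$ is a point or $m_H|_Z$ is of general type.
\item On a suitable modification of $H$, the map $c$ is a morphism whose very general fibers are special.
\item The map $c$ factors through every fibration $H\to W$ whose general fibers are special.
\end{enumerate}
\end{theorem}

\begin{definition}[topological base]\label{def:top}
Let $g\colon V\rat W$ be a fibration of a smooth quasi-projective variety. Choose dense Zariski open sets such that $g\colon V^\circ\to W^\circ$ is smooth and is a topological fiber bundle with connected fibers. Since $\pi_1(V^\circ)\to\pi_1(V)$ is surjective, the fundamental group of a fiber has normal image in $\pi_1(V)$. Let $\Gamma_g$ be the quotient. It receives a surjection from $\pi_1(W^\circ)$, and shrinking $V^\circ$ and $W^\circ$ does not change it.

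A divisorial valuation $w$ of $\bC(W)$ is given by a prime divisor on some smooth model. A small loop around a general point of that divisor defines a conjugacy class $\gamma_w$ in $\pi_1(W^\circ)$, called the \emph{meridian} of $w$. We say that $w$ is \emph{attained} if some divisorial valuation above it has a center on $V$. We let $\mu_g(w)$ be the order of $\gamma_w$ in $\Gamma_g$ if $w$ is attained, and put $\mu_g(w)=\infty$ otherwise.
\end{definition}

\begin{lemma}\label{lem:divides}
If $v$ has a center on $V$ and lies above $w$, then $\mu_g(w)$ divides $e(v/w)$. Consequently $\mu_g\le m_V|_W$, with equality if $g$ is birational. In particular $(W,\mu_g)$ is an orbifold, and it is special if $V$ is.
\end{lemma}

\begin{proof}
After modifying $V$ and $W$ we may assume that $g$ is a morphism and that $v$ and $w$ are given by prime divisors, the first dominating the second. A meridian of $v$ bounds a disc in $V$. Its image in $W^\circ$ is conjugate to $\gamma_w^{e(v/w)}$, which is therefore trivial in $\Gamma_g$. The remaining assertions follow from the definitions.
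\end{proof}

\end{document}
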